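\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zz}{\langle z\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{Dynamical stabilization and travelling two-cycles in an integrodifference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study invasions from localized initial data in an integrodifference equation whose carrying capacity is unstable. We prove that the front nevertheless leaves the population at carrying capacity on an interval whose length grows linearly in time. This is the dynamical stabilization seen numerically by Bourgeois, LeBlanc and Lutscher. The result covers the Laplace kernel with logistic growth for $2<\rho\le 2.5$ and with Ricker growth for $2<\rho\le 2.4$. Near the period-doubling bifurcation, and for general kernels, we show that oscillations invade the plateau no faster than their linear spreading speed, and that this speed is attained. Finally, we prove that the travelling 2-cycle proposed by Kot (1992), which advances into empty habitat, does not exist.
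\end{abstract}

\section{Introduction}\label{sec:intro}

A species entering a new habitat raises two questions: how fast it advances, and what it leaves behind. When growth and dispersal take place in separate stages, both can be asked of the integrodifference equation
\begin{equation}\label{IDE}\tag{IDE}
N_{t+1}(x)=Q[N_t](x)=\int_\R K(x-y)F(N_t(y))\,dy,
\end{equation}
with dispersal kernel $K$ and growth function $F$. The speed of advance is well understood, even for non-monotone $F$ \cite{W,HZ,LLW}. The second question is much harder when growth is overcompensatory. The standard examples are the logistic function $F(u)=(1+\rho)u-\rho u^2$ and the Ricker function $F(u)=ue^{\rho(1-u)}$. At $\rho=2$, their fixed point $1$ loses its stability to a 2-cycle $n_-<1<n_+$.

Simulations led Kot \cite{Kot} to propose that the invasion then becomes a \emph{travelling 2-cycle}, in which two different profiles alternate while advancing at a common speed. Bourgeois, LeBlanc and Lutscher \cite{BLL1,BLL2} later observed a different picture. A first front raises the population from $0$ to the \emph{unstable} state $1$. The oscillation between $n_-$ and $n_+$ arrives only with a second, slower front, so the plateau between the two keeps growing. Following \cite{MP}, this is called \emph{dynamical stabilization}. They constructed travelling waves of $Q\circ Q$ that model the second front, conjectured that its speed is linearly determined, and derived necessary conditions for the plateau. Church, Constantineau and Lessard \cite{CCL} recently proved the existence of a standing 2-cycle, and listed Kot's conjecture among the open problems. All of these theorems concern special solutions, or solutions that stay away from $0$. We know of no proof that a plateau forms in an actual invasion.

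In this work we give such a proof. Write $R=F'(0)$, $a=-F'(1)$ and $M(\mu)=\int K(x)e^{\mu x}dx$, and define
\[
c_1=\min_{\mu>0}\frac{\log(RM(\mu))}{\mu},\qquad c_2=\inf_{\mu>0}\frac{\log(aM(\mu))}{\mu}\quad(\text{when }a>1).
\]
We assume the following throughout.
\begin{itemize}
\item[(A1)] $F$ is real analytic on $[0,b]$, where $b>1$, with $F(0)=0$, $F(1)=1$ and $F''(0)<0$. On $(0,b]$ we have $0<F\le b$ and $|F'|<R$.
\item[(A2)] $K$ is an even, positive, continuous probability density. The minimum $c_1$ is attained at $\mu=\lambda_1$, and $K(x)\le Ce^{-\Lambda|x|}$ for some $\Lambda>\lambda_1$.
\end{itemize}
With $b=\max F$, (A1) holds for logistic growth when $2\le\rho<3$ and for Ricker growth when $\rho\ge2$. The Laplace and Gaussian kernels satisfy (A2). Solutions always take values in $[0,b]$. We call $N_0$ \emph{localized} if it is continuous, not identically zero, and $O(e^{-\mu|x|})$ for some $\mu>\lambda_1$. This includes compactly supported data.

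A plateau can only be expected if waves of speed $c_1$ settle to $1$ in their wake. We express this by a linear and a nonlinear condition on the wave equation.
\begin{itemize}
\item[(H1)] $1+aM(\zeta)e^{-c_1\zeta}\neq0$ for $0\le\Re\zeta\le\lambda_1$.
\item[(H2)] The only solution $N_t(x)=W(x-c_1t)$ with $\inf W>0$ is $W\equiv1$.
\end{itemize}

\begin{thm}\label{thm-plateau}
Assume (H1) and (H2). There are $C,\nu,\gamma>0$, depending only on $K$ and $F$, with the following property. For every localized $N_0$ there is $x_0\in\R$ such that, for all large $t$ and all $x$,
\begin{equation}\label{main}
|N_t(x)-1|\le C\big(e^{\nu z}+e^{-\gamma t-\lambda_1z}\big),\qquad z=x-c_1t+\frac{3}{2\lambda_1}\log t-x_0 .
\end{equation}
In particular, there is $c_0<c_1$ such that $N_t\to1$ exponentially fast, uniformly on $c_0t\le|x|\le(c_1-\eps)t$, for every $\eps>0$.

Both hypotheses hold for the Laplace kernel with logistic growth and $2<\rho\le2.5$, and with Ricker growth and $2<\rho\le2.4$.
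\end{thm}

These ranges contain the value $\rho=2.2$ used in \cite{BLL1,CCL}. The logistic range contains every $\rho$ for which the 2-cycle is stable. Near the bifurcation we can also locate the rear of the plateau.

\begin{thm}\label{thm-speeds}
Let $F$ be logistic or Ricker, and let $K$ satisfy (A2) at $\rho=2$. There is $\rho_*>2$ such that the following hold for $2<\rho<\rho_*$.
\begin{itemize}
\item[(i)] For every localized $N_0$ and every $\eps>0$, $N_t\to1$ exponentially fast, uniformly on $(c_2+\eps)t\le|x|\le(c_1-\eps)t$.
\item[(ii)] There is a localized $N_0$ such that, for every $\eps>0$ and uniformly on $|x|\le(c_2-\eps)t$, $N_t\to n_+$ along even $t$ and $N_t\to n_-$ along odd $t$. The same holds for all localized data whose ratio to $N_0$ is uniformly close to $1$.
\end{itemize}
\end{thm}

Our last theorem rules out Kot's scenario. It needs neither (H1) nor (H2), so it applies in the chaotic regime as well.

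\begin{thm}\label{thm-kot}
Let $N_t$ be a solution with $N_0(+\infty)=0$ and $N_{t+n}(x)=N_t(x-nc)$ for some $n\ge1$ and $c\in\R$. Then $N_{t+1}(x)=N_t(x-c)$. Thus no travelling 2-cycle, and no travelling cycle of higher period, advances into empty habitat.
\end{thm}

Let us explain the difficulty in Theorem \ref{thm-plateau}. A pulled front relaxes only algebraically \cite{Br,NRR}, whereas a disturbance left behind it can grow by a factor $a>1$ in each generation. Convergence to a travelling wave at an algebraic rate therefore yields a plateau of logarithmic length only. Algebraic decay in a weighted norm is what stability theory provides for a pulled front with an unstable wake; see Gar\'enaux \cite{Gar}, who builds on \cite{BGS}. Speeds of secondary fronts have been determined in systems where comparison arguments apply \cite{HS,GL}, and there the first front can accelerate the second. Here $F'$ changes sign inside the first front, and neither $Q$ nor $Q\circ Q$ preserves order.

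We use instead that the unstable mode alternates in sign between generations. In its moving frame, we show that the front behaves like an analytic function of the slow variable $t/T$ for $t$ comparable to $T$: its $k$-th time difference is at most $k!(C/T)^k$, up to an order $k$ proportional to $T$. Its alternating component is therefore exponentially small. The induction on the order is modelled on classical proofs of analyticity \cite{MN}, and the conclusion is akin to Neishtadt's exponentially accurate averaging \cite{Nei}. What is particular here is that analyticity of the front and smallness of the wake each depend on the other, so they must be proved together.

\subsection{Overview of the paper}
Section \ref{sec:edge} contains linear estimates for the leading edge and locates the front. Section \ref{sec:plateau} is the core of the paper and proves Theorem \ref{thm-plateau}. Theorems \ref{thm-speeds} and \ref{thm-kot} are proved in Sections \ref{sec:second} and \ref{sec:kot}. Open questions are collected in Section \ref{sec:future}.

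\section{The leading edge of the invasion}\label{sec:edge}

Until Section \ref{sec:kot} we write $c=c_1$ and $\lambda=\lambda_1$. In a frame moving with speed $c$, equation \eqref{IDE} reads
\begin{equation}\label{moving}
u_{t+1}=K_c*F(u_t),\qquad K_c(z)=K(z+c).
\end{equation}
Put $\cM(\zeta)=\int K_c(z)e^{\zeta z}dz=M(\zeta)e^{-c\zeta}$. By the definition of $c$ and $\lambda$, the function $p(z)=RK_c(z)e^{\lambda z}$ is a probability density with mean zero. Let $\varsigma^2$ be its variance, and fix $0<\kappa\le\lambda/2$ with $p(z)\le Ce^{-2\kappa|z|}$. We set
\[
Pf=p*f,\qquad z_+=\max(z,0),\qquad \zz=1+z_+,\qquad \ell(z)=e^{-\kappa z_+}.
\]
Constants denoted $C$ do not depend on the solution, while those in $O(\cdot)$ may. For logistic and Ricker growth, the constants of Sections \ref{sec:edge} and \ref{sec:plateau} can be taken locally uniform in $\rho$. We comment on this where it is not evident. Thresholds on time need not be uniform.

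\subsection{Comparison with monotone growth}
By (A1), the function $(Ru/F(u)-1)/u$ is continuous and positive on $[0,b]$. Hence, for some $C_B\ge2$,
\begin{equation}\label{BH}
\frac{Ru}{1+C_Bu}\le F(u)\le\frac{Ru}{1+u/C_B}\qquad(0\le u\le b).
\end{equation}
Let $V_t$ solve \eqref{IDE} with the increasing growth function $Ru/(1+u)$. Induction gives
\begin{equation}\label{sandwich}
V_0/C_B\le N_0\le C_BV_0\quad\Longrightarrow\quad V_t/C_B\le N_t\le C_BV_t\quad\text{for all }t.
\end{equation}
By Weinberger's spreading theorem \cite{W}, if $V_0\ge0$ is bounded, continuous and not identically zero, then $V_t\to R-1$ uniformly on $|x|\le c't$ for each $0<c'<c$. Every nonzero solution therefore satisfies
\begin{equation}\label{spread}
\liminf_{t\to\infty}\ \inf_{|x|\le c't}N_t(x)\ge(R-1)/C_B .
\end{equation}

\subsection{A random walk with absorption}
For $n\ge1$ we have
\begin{equation}\label{ritt}
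\|p^{*n}\|_\infty\le Cn^{-1/2},\qquad \int|p^{*(n+1)}-p^{*n}|\,\big(1+|z|/\sqrt n\big)\,dz\le C/n .
\end{equation}
Indeed, the Fourier transform satisfies $|\hat p(\xi)|\le e^{-\min(\xi^2,1)/C}$ and $\hat p'(0)=0$, and $\hat p,\hat p',\hat p''$ lie in $L^2\cap L^\infty$. This gives the first bound. By Plancherel's theorem it also gives $\|(1+z^2/n)(p^{*(n+1)}-p^{*n})\|_2\le Cn^{-5/4}$, and the second bound follows by Cauchy--Schwarz. We will also use the elementary inequality
\begin{equation}\label{nash}
\Big(\int f\Big)^2\le8\,\|f\|_\infty\int|z|f\qquad(f\ge0).
\end{equation}
The next lemma is a version of the classical ballot estimates.

\begin{lem}\label{lem-ballot}
Let $0<\eta<1$, $\chi=1-\eta\one_{z\le0}$ and $Sf=P(\chi f)$. With $C$ depending on $\eta$, for $n\ge1$,
\[
S^n\zz\le C\zz,\qquad S^n1\le C\zz n^{-1/2},\qquad S^n\ell\le C\zz n^{-3/2}.
\]
Moreover, the kernel of $S^n$ satisfies $s_n(z,z')\le C\zz\langle z'\rangle n^{-3/2}$.
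\end{lem}
\begin{proof}
Let $H=A+|z|-\ell$ with $A>1$. We have $P|z|-|z|\le Ce^{-2\kappa|z|}$, while $P\ell-\ell\ge e^{-\kappa z}/C$ for large $z$. Hence $PH\le H$ on a half-line $z\ge L$, and $PH\le H+C$ everywhere. For $z\le L$ we have $PH-SH\ge\eta(A-1)\int_L^\infty p$. Thus $SH\le H$ for large $A$, and $S^n(1+|z|)\le C(1+|z|)$. Since $S$ preserves non-negative non-decreasing functions, the first bound follows.

Next, $s_{2n}(z,z')\le Cn^{-1/2}S^n1(z)$ by \eqref{ritt}. For $z\ge0$, inequality \eqref{nash} applied to $s_{2n}(z,\cdot)$ shows that $x_n=\sqrt n\,S^n1(z)$ satisfies $x_{2n}^2\le C\zz x_n$. So $x_n\le C\zz$ for dyadic $n$. Monotonicity of $S^n1(z)$ in $n$ and $z$ gives the second bound.

The adjoint of $\chi S^n$ is the same operator built from $p(-\cdot)$, so $\int s_n(z,z')dz\le C\langle z'\rangle n^{-1/2}$. Splitting $n$ into three nearly equal parts and using \eqref{ritt} on the middle one gives the kernel bound. Finally, $S\ell\le(1-\eta)\ell+Ce^{-\kappa|z|}$. Therefore $S^n\ell\le(1-\eta)^n+C\sum_{j<n}(1-\eta)^jS^{n-1-j}e^{-\kappa|z|}$, and the kernel bound gives the third estimate.
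\end{proof}

The following lemma gains a factor $1/n$ for each time difference. The coefficient $q_j$ may change sign.

\begin{lem}\label{lem-gain}
Suppose that $w_0=(P-1)h+g$ and $w_{j+1}=P(q_jw_j+f_j)$ for $0\le j<n$, where
\[
|q_j|\le1-\eta\one_{z\le0},\quad |1-q_j|\zz\le C_*\ell,\quad |h|\le\alpha\zz,\quad|g|\le\alpha\ell,\quad|f_j|\le\beta\ell .
\]
Then $|w_n|\le C(\alpha/n+\beta)\zz$, with $C$ depending on $\eta$ and $C_*$.
\end{lem}
\begin{proof}
By \eqref{ritt}, the free evolution $\omega_j=P^j(P-1)h$ satisfies $|\omega_j|\le C\alpha\big(\zz(j+1)^{-1}+(j+1)^{-1/2}\big)$. The difference $w_j-\omega_j$ starts from $g$ and solves the recursion with $f_j$ replaced by $f_j+(q_j-1)\omega_j$. We use this up to time $n'=\lfloor n/2\rfloor$, and the original recursion afterwards. Since $P\ell\le C\ell$,
\[
|w_n|\le S^{n-n'}|\omega_{n'}|+\alpha S^n\ell+C\alpha\sum_{j<n'}(j+1)^{-1/2}S^{n-1-j}\ell+C\beta\sum_{j<n}S^j\ell .
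\]
Lemma \ref{lem-ballot} bounds each term as required.
\end{proof}

\subsection{Position of the front}
We need Bramson's bounds with a constant that does not depend on the initial data. As in \cite{NRR}, the position of the front is read off from a first moment.

\begin{prop}\label{prop-front}
There is $C_0$, depending only on $K$ and $F$, with the following property. For each localized $N_0$ there is $I>0$ such that, for all large $T$, the functions $u_t(z)=N_t(z+ct+X)$ with $X=\lambda^{-1}\log(IT^{-3/2})$ satisfy
\begin{equation}\label{centred}
u_t\le C_0\zz e^{-\lambda z}\ \text{ on }\R,\qquad u_t\ge1/C_0\ \text{ on }[-c,c],\qquad\text{for }T/4\le t\le T.
\end{equation}
\end{prop}
\begin{proof}
The function $v_t(z)=e^{\lambda z}N_t(z+ct)$ satisfies
\begin{equation}\label{v}
v_{t+1}=P(v_t-r_t),\qquad 0\le r_t\le\min(v_t,\,Ce^{-\lambda z}v_t^2),\qquad v_t\le be^{\lambda z}.
\end{equation}
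Let $\fm_j(t)=\int z^jv_t$. Then $\fm_0$ is non-increasing, $\|v_t\|_\infty\le Ct^{-1/2}\fm_0(\lfloor t/2\rfloor)$, and $r_t=O(e^{-\lambda|z|})$.

\emph{The first moment converges.} Splitting integrals at $|z|=\log^2t$ gives
\[
\int|z|^jr_t\le(\log t)^{2j}\big(\fm_0(t)-\fm_0(t+1)\big)+O(t^{-2}),\qquad\int_{z<0}|z|^jv_t\le(\log t)^{2j}\fm_0(t)+O(t^{-2}).
\]
Since $\fm_1(t+1)-\fm_1(t)=-\int zr_t$, we get $\int|z|v_t=O(\log^2t)$. By \eqref{nash},
\begin{equation}\label{mass}
\fm_0(t)^2\le Ct^{-1/2}\,\fm_0(\lfloor t/2\rfloor)\int|z|v_t ,
\end{equation}
and hence $\fm_0(t)=O(t^{-1/2}\log^2t)$. Summation by parts now shows that $\sum_t\int|z|^jr_t<\infty$ for each $j$. Thus $\fm_1(t)$ and $\int|z|v_t$ have a common limit $I\ge0$. By \eqref{mass} again, $\limsup\sqrt t\,\fm_0(t)\le CI$.

\emph{The limit is positive.} Let $\underline v_t$ be defined like $v_t$, for the solution with growth function $Ru/(1+C_Bu)$ that equals $\eps N_1$ at time $1$. Then $\underline v_t\le\min(v_t,\eps P^{t-1}v_1)$. Since $\|v_t\|_\infty=O(1/t)$, this gives $\|\underline v_t\|_\infty^2=O(\eps^{3/2}t^{-5/4})$. By \eqref{v} and Jensen's inequality, $\int z_+\underline v_{t+1}\ge\int z_+\underline v_t-C\|\underline v_t\|_\infty^2$. Hence $I\ge\eps\int z_+v_1-O(\eps^{3/2})$, which is positive for small $\eps$.

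\emph{A fixed share of the mass lies at distance $\sqrt t$.} Up to summable errors, $\fm_j(t+1)-\fm_j(t)$ equals $\sum_{i\ge2}\binom ji\fm_{j-i}(t)\int z^ip$. For large $t$ we obtain in turn $\fm_2\le CI\sqrt t$, $\fm_3\ge\varsigma^2It$ and $\fm_4\le CIt^{3/2}$. The regions $z<\sqrt t/A$ and $z>A\sqrt t$ contribute at most $2It/A^2$ and $CIt/A$ to $\fm_3$. So, for some $A$ independent of $N_0$, the integral of $v_t$ over $[\sqrt t/A,A\sqrt t]$ is at least $It^{-1/2}/C$.

\emph{Conclusion.} From now on let $v_t$ denote $e^{-\lambda X}v_t(\cdot+X)=e^{\lambda z}u_t$, which again satisfies \eqref{v}. Since $X=O(\log T)$, after enlarging $A$ we have
\[
\|v_t\|_\infty\le C\sqrt T,\qquad\int_{\sqrt T/A}^{A\sqrt T}v_t\ge T/C\qquad(T/16\le t\le T).
\]
With $\eta=1/2$, \eqref{v} gives $v_{t+1}\le Sv_t+C\ell$. Lemma \ref{lem-ballot} then yields $v_t\le C\zz$ for $T/8\le t\le T$. This is the upper bound.

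Let $\pi_n$ be the density at time $n$ of the walk with step density $p(-\cdot)$, started at $0$ and killed on entering $(-\infty,0]$. Caravenna's local limit theorem \cite[Sections 1.3 and 2.2]{Car}, for a centred walk with bounded density and finite variance, gives
\[
n\pi_n(\varsigma\sqrt n\,y)\longrightarrow\sqrt{2/\pi}\;h\,\varsigma^{-2}\,ye^{-y^2/2}\quad\text{uniformly in }y>0.
\]
Here $h\ge\int z_+p$ is the mean descending ladder height, so the limit is bounded below locally uniformly in $\rho$. Take $n=\lfloor T/16\rfloor$ and $T/4-1\le t\le T$. Iterating \eqref{v},
\[
v_t(z)\ge\int\pi_n(y)v_{t-n}(z+y)\,dy-\sum_{j=1}^n\int\pi_j(y)r_{t-j}(z+y)\,dy .
\]
For $0\le z\le\sqrt T/(2A)$ the first term is at least $1/C$. The sum is at most $Ce^{-\kappa z}$, because $\pi_j\le s_j(0,\cdot)$ and $r_{t-j}\le C\ell$. Hence $u_t\ge1/C$ on a fixed interval $[L,L+1]$. As $K>0$, one more step gives the lower bound.
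\end{proof}

\section{Analyticity in time and the plateau}\label{sec:plateau}

Estimate \eqref{main} follows from Proposition \ref{prop-front} and the next result. The left-moving front is treated by reflection.

\begin{prop}\label{prop-main}
Assume (H1) and (H2), and let $C_0>0$. There are $C,\nu,\gamma,T_1>0$ such that, if $T\ge T_1$ and $u_t$ solves \eqref{moving} and satisfies \eqref{centred} for $T/4\le t\le T$, then $|u_T-1|\le C(e^{\nu z}+e^{-\gamma T-\lambda z})$.
\end{prop}

In this section $C$ may depend on $C_0$. We write $y_t=u_t-1$ and $\psi(y)=F(1+y)-1+ay$, so that $\psi(0)=\psi'(0)=0$. Let $\Delta f_t=f_{t+1}-f_t$. Given an interval $\cT$ of integers, define
\[
[f]_k(z)=\max\big\{|\Delta^kf_t(z)|:\ \{t,\dots,t+k\}\subset\cT\big\}.
\]
Then $[f]_{k+1}\le2[f]_k$, and the discrete Leibniz rule gives $[fg]_k\le\sum_j\binom kj[f]_j[g]_{k-j}$.

\subsection{Two preliminary estimates}
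We use Wiener's lemma in weighted form \cite{GRS}. Suppose $k\in L^1((e^{\alpha z}+e^{\beta z})dz)$, $\omega\ne0$, and $\omega+\int ke^{\zeta z}dz\neq0$ for $\alpha\le\Re\zeta\le\beta$. Then the operator $\omega+k*$ has an inverse $\omega^{-1}+k'*$, with $k'$ in the same space.

By (H1) and the Riemann--Lebesgue lemma, this applies to $1+aK_c*$ on a strip $-\nu\le\Re\zeta\le\lambda$ with $0<\nu<\lambda$. We fix this $\nu$, and call a non-negative combination of $e^{\nu z}$ and $e^{-\lambda z}$ a \emph{majorant}. While Lemma \ref{lem-gain} raises the order of a time difference, the next lemma lowers it.

\begin{lem}\label{lem-down}
There is $\Theta\ge2$ such that, whenever $\cT$ has at least $k+2$ points and $B$ is a majorant,
\[
[y]_{k+1}+[\psi(y)]_k\le B\quad\Longrightarrow\quad[y]_k\le\tfrac12\Theta B .
\]
\end{lem}
\begin{proof}
The bounded function $w_t=\Delta^ky_t$ satisfies $w_t+aK_c*w_t=-\Delta w_t+K_c*\Delta^k\psi(y)_t$. Convolution with $K_c$, and the inverse of $1+aK_c*$, each multiply a majorant by at most a constant. This bounds both $w_t$ and $w_{t+1}=w_t+\Delta w_t$ whenever $\{t,\dots,t+k+1\}\subset\cT$. The constant is locally uniform in $\rho$ because inversion is continuous.
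\end{proof}

\begin{lem}\label{lem-first}
There are $\eta_0,C_W>0$ such that the following hold under the assumptions of Proposition \ref{prop-main}.
\begin{itemize}
\item[(i)] $u_t\ge\eta_0$ on $[-cT/8,0]$ for $T/2\le t\le T$.
\item[(ii)] $|\Delta u_t|\le CT^{-1}\zz e^{-\lambda z}$ for $3T/4\le t<T$.
\item[(iii)] Given $Z$, if $T$ is large enough then $|y_t(z)|\le C_We^{\nu z}$ for $z\ge-Z$ and $3T/4\le t\le T$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{BH}, the spreading theorem and $K>0$, a solution of \eqref{IDE} that is at least $1/C_0$ on an interval of length $2c$ stays above some $\eta_0>0$ on that interval forever. One monotone minorant serves for all nearby $\rho$. Applied at time $t-j$, for $0\le j\le T/4$, this gives $u_t\ge\eta_0$ on $[-c-cj,c-cj]$.

(ii) Let $n=\lfloor T/4\rfloor$, $s=t-n$ and $w_j=e^{\lambda z}\Delta u_{s+j}$. We apply Lemma \ref{lem-gain} with
\[
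q_j=\one_{z\ge-cT/8}\,R^{-1}\int_0^1F'(u_{s+j}+\xi\Delta u_{s+j})\,d\xi,\qquad h=e^{\lambda z}u_s,\qquad g=P\big(e^{\lambda z}(F(u_s)/R-u_s)\big).
\]
By (A1), (i) and \eqref{centred}, its hypotheses hold with $\alpha=C$ and $\beta=be^{-\lambda cT/8}$.

(iii) Let $\mathcal W$ be the set of solutions of $W=K_c*F(W)$ with $W\ge\eta_0$ on $(-\infty,0]$. Functions of the form $K_c*F(u)$ are equicontinuous. So by (i) and (ii), any sequence of the functions $u_t$ in question with $T\to\infty$ has a subsequence converging locally uniformly to an element of $\mathcal W$. It therefore suffices to show that $|W-1|\le Ce^{\nu z}$ on $\mathcal W$.

By (H2), any limit of translates $W_n(\cdot+z_n)$ with $W_n\in\mathcal W$ and $z_n\to-\infty$ equals $1$. Hence $W(z)\to1$ as $z\to-\infty$, uniformly on $\mathcal W$. The argument allows $\rho$ to vary in a compact set on which (H2) holds. Consequently $|\psi(W-1)|\le|W-1|/\Theta+Ce^{\nu z}$. By Lemma \ref{lem-down}, a bound $|W-1|\le B$ improves to $|W-1|\le\frac12B+\frac12C\Theta e^{\nu z}$. We start from $B=b(e^{\nu z}+e^{-\lambda z})$ and iterate.
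\end{proof}

\subsection{The inductive statement}
By (A1), $|F(u)-1|\le R'|u-1|$ on $[0,b]$ for some $R'<R$. Since $R\cM(\lambda)=1$, we can fix $0<\mu<\lambda$ with $\varkappa=R'\cM(\mu)<1$. Put $\vartheta=(\mu+\nu)/(\lambda+\nu)$, which is larger than $\mu/\lambda$. Choose $\theta\in(0,1)$ and then $\sigma>0$ so small that
\begin{equation}\label{theta}
(1-\theta)\Big(1+\frac\nu\lambda\Big)\ge1+\theta,\qquad\vartheta+(1-\theta)\Big(1-\frac\mu\lambda\Big)\ge1+\theta,\qquad(\Theta\sigma)^\theta\le\frac1{16\Theta}.
\end{equation}
These numbers are now fixed, and $C$ may depend on them. For $m\ge1$ and $0\le k\le m+1$, define
\[
A_{k,m}=\frac{k!}{(k+1)^2}\Big(\frac\sigma m\Big)^k,\qquad B_{k,m}=A_{k,m}e^{\nu z}+\Theta^{m-k}A_{m,m}e^{-\lambda z},\qquad\delta_m=(\Theta\sigma)^m .
\]
We omit the second index when it is $m$. For large $m$, direct computation gives
\begin{gather}
\frac{\sigma k}{4m}\le\frac{A_k}{A_{k-1}}\le\frac{\sigma k}{m},\qquad(\sigma/4)^m\le A_m\le\sigma^m,\qquad\sum_{j=0}^k\binom kjA_jA_{k-j}\le14A_k,\label{A}\\
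\Theta B_{k+1}\le B_k\ \text{ and }\ B_{k,m-1}\le CB_k\quad(k\le m),\qquad B_m\le CB_{m+1},\qquad e^{\lambda z}B_k\le CA_k\quad(z\le0).\label{B}
\end{gather}
We will choose further constants $C_1$, $C_2$, a small $\eps$, a large integer $\tau$, a large $m_0$, and finally $T_1$, in this order. Constants denoted $C'$ may depend on $C_1$, but not on the later choices. Let $\eps_0=1$, let $\eps_k=\eps$ for $k\ge1$, and let $\cT_m$ be the set of integers in $[3T/4+\tau m,T]$. We say that \emph{stage $m$ holds} if, on $\cT_m$,
\begin{align}
[y]_k&\le\eps A_k\zz e^{-\lambda z}&&(1\le k\le m),\tag{S1}\label{S1}\\
[y]_k&\le C_1\eps_kB_k&&(0\le k\le m),\tag{S2}\label{S2}\\
[y]_0&\le C_2\big(e^{\nu z}+\delta_m^\vartheta e^{-\mu z}\big).\tag{S3}\label{S3}
\end{align}
The first bound expresses analyticity of the front, and the second extends it into the wake. The third says that the far wake grows more slowly than its influence on the front decays.

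We will prove that stage $m$ holds for all $m\le T/(8\tau)$. Since $B_0\le e^{\nu z}+\delta_me^{-\lambda z}$, Proposition \ref{prop-main} is then \eqref{S2} with $k=0$ and $m=\lfloor T/(8\tau)\rfloor$.

\subsection{Bounds on the nonlinear terms}
Define $z_m<0$ by $e^{\lambda z_m}=\delta_m^{1-\theta}$. By \eqref{theta} and \eqref{A},
\begin{equation}\label{near}
\Theta^mA_me^{-\lambda z}\le\delta_m^\theta\le16^{-m}\qquad(z\ge z_m).
\end{equation}

\begin{lem}\label{lem-nonlinear}
Suppose that stage $m$ holds, with $m\ge m_0/3$, and let $0\le k\le m+1$. Then on $\cT_m$,
\begin{equation}\label{far}
[y]_k+[F(u)-1]_k\le\eps^2A_{m+1}e^{-\lambda z}\qquad(z\le z_m).
\end{equation}
If $k\ge1$ and $\{s,\dots,s+k\}\subset\cT_m$, the remainder $\cR=\Delta^kF(u)_s-F'(u_s)\Delta^ku_s$ satisfies
\[
|\cR|\le C'\eps^2B_k\quad(z_m\le z\le0),\qquad|\cR|\le C'\eps^2A_k\zz^2e^{-2\lambda z}\quad(z\ge0).
\]
\end{lem}
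\begin{proof}
For $z\le z_m$, \eqref{S3} and \eqref{theta} give $e^{\lambda z}[y]_0\le2C_2\delta_m^{1+\theta}\le2C_2(\sigma/16)^m$. The left side of \eqref{far} is at most $2^{m+1}(1+R)[y]_0$, which by \eqref{A} is at most $CC_22^{-m}A_{m+1}e^{-\lambda z}$. This proves \eqref{far} for large $m_0$.

Now let $d_t=u_t-u_s$, and take brackets of $d$ over $\{s,\dots,s+k\}$. Where $[d]_0$ is small, analyticity of $F$ gives
\begin{equation}\label{taylor}
|\cR|=\Big|\sum_{n\ge2}\frac{F^{(n)}(u_s)}{n!}\Delta^k(d^n)_s\Big|\le\sum_{n\ge2}C^n[d^n]_k .
\end{equation}
Note that $[d]_0\le(m+1)[y]_1$ and $[y]_{m+1}\le2[y]_m$. For $z\ge0$, \eqref{S1} therefore gives $[d]_j\le C\eps A_j\zz e^{-\lambda z}$ for $0\le j\le k$. By the Leibniz rule and \eqref{A}, $[d^n]_k\le(14C\eps\zz e^{-\lambda z})^nA_k$. We sum \eqref{taylor} with $\eps$ small.

For $z_m\le z\le0$, let $D=\Theta^mA_me^{-\lambda z}\le16^{-m}$, so that $B_j=A_je^{\nu z}+\Theta^{-j}D$. From \eqref{S2} we get $[d]_0\le C'\eps$ and $[d]_j\le C'\eps B_j$ for $1\le j\le k$. Since $\binom jiA_i\le(2\sigma)^i$ for $j\le m+1$,
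\[
\sum_{0<i<j}\binom jiB_iB_{j-i}\le14A_je^{\nu z}+\Theta^{-j}D\Big(2\sum_{i\ge1}(2\sigma\Theta)^i+2^jD\Big)\le14B_j .
\]
Induction on $n$ gives $[d^n]_j\le16^{n-1}(C'\eps)^nB_j$ for $1\le j\le k$, and we sum \eqref{taylor} again.
\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}
We require $C_1,C_2\ge C_W$. The stages $m\le m_0$ then hold for large $T$. Indeed, the bounds with $k\ge1$ follow from Lemma \ref{lem-first}(ii). Those with $k=0$ follow from Lemma \ref{lem-first}(iii), with $Z$ so large that their right sides exceed $b$ for $z\le-Z$. Now let $m_0<m\le T/(8\tau)$, and assume that all earlier stages hold.

\subsubsection{The bound \eqref{S1}}
Fix $1\le k\le m$ and $\{t,\dots,t+k\}\subset\cT_m$. Set
\[
m'=m-\lceil m/(2k)\rceil,\qquad n=\tau(m-m')\ge\frac{\tau m}{2k},\qquad s=t-n\in\cT_{m'} .
\]
Then $m/3\le m'<m$ and $k\le m'+1$. Since $k(m-m')\le3m/2$, we have $(m/m')^k\le e^{9/2}$. Hence $A_{j,m'}\le CA_j$ for $j\le k$.

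The functions $w_j=e^{\lambda z}\Delta^ku_{s+j}$ satisfy $w_{j+1}=P(q_jw_j+f_j)$, where
\[
q_j=\one_{z\ge z_{m'}}F'(u_{s+j})/R,\qquad f_j=e^{\lambda z}\Delta^kF(u)_{s+j}/R-q_jw_j .
\]
For large $\tau$ we have $z_{m'}\ge-Cm\ge-cT/8$. So $q_j$ meets the hypotheses of Lemma \ref{lem-gain}, by Lemma \ref{lem-first}(i) and \eqref{centred}. Lemma \ref{lem-nonlinear} at stage $m'$, together with \eqref{B}, gives $|f_j|\le C'\eps^2A_k\ell$.

Moreover, $w_0=(P-1)h+g$ with
\[
h=e^{\lambda z}\Delta^{k-1}u_s,\qquad g=P\big(e^{\lambda z}\Delta^{k-1}(F(u)/R-u)_s\big).
\]
We claim that $|h|\le C'A_{k-1}\zz$ and $|g|\le C'A_{k-1}\ell$. For $k=1$ this follows from \eqref{centred}. For $k\ge2$ the bound on $h$ is \eqref{S1} at stage $m'$. Also $g=P((q_0-1)h+f)$, where $f$ is the analogue of $f_0$ of order $k-1$ and is bounded in the same way. Lemma \ref{lem-gain} and \eqref{A} now give
\[
|w_n|\le C'\Big(\frac{k}{\tau m}A_{k-1}+\eps^2A_k\Big)\zz\le C'\big(\tau^{-1}+\eps^2\big)A_k\zz .
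\]
This is \eqref{S1}, provided $\eps$ is small and then $\tau$ is large.

\subsubsection{The bound \eqref{S2}}
Let $\eta_1>0$ be small, and choose $L>0$ with $C_We^{-\nu L}\le\eta_1$. We first note that $[y]_0\le\eta_1$ on $[z_{m-1},-L]$. To see this, take $Z$ with $C_1e^{-\nu Z}\le\eta_1/2$. For $z\ge-Z$ use Lemma \ref{lem-first}(iii). For $z\le-Z$ use \eqref{S2} and \eqref{near} at stage $m-1$.

Let $0\le k<m$. We have $|\psi(y)|\le Cy^2$, and $\Delta^k\psi(y)_s=\psi'(y_s)\Delta^ky_s+\cR$ for $k\ge1$. We use \eqref{S1} for $z\ge-L$, the bound \eqref{S2} of stage $m-1$ on $[z_{m-1},-L]$, and \eqref{far} for $z\le z_{m-1}$. With Lemma \ref{lem-nonlinear} at stage $m-1$ and \eqref{B}, this gives
\[
[\psi(y)]_k\le\big(C_L+C\eta_1C_1+C'\eps\big)\,\eps_kB_k\qquad\text{on }\R ,
\]
where $C_L$ depends on $L$ but not on $C_1$. Choose $\eta_1$ with $C\eta_1\le1/(3\Theta)$, then $C_1\ge3\Theta C_L$, and then $\eps$ small. We obtain $[\psi(y)]_k\le C_1\eps_kB_k/\Theta$.

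For $k=m$, \eqref{S2} follows from \eqref{S1} if $C_1$ is large. If it holds for $k+1$, then $[y]_{k+1}\le C_1\eps_kB_k/\Theta$ by \eqref{B}. Lemma \ref{lem-down} then gives it for $k$. So \eqref{S2} follows by downward induction.

\subsubsection{The bound \eqref{S3}}
Define $z_*$ by $e^{(\lambda+\nu)z_*}=\delta_{m-1}$, so that $e^{(\mu+\nu)z_*}=\delta_{m-1}^\vartheta$. Let $E_t=\sup_{z\le z_*}e^{\mu z}|y_t(z)|$. For $t\in\cT_{m-1}$, the bounds \eqref{S2} and \eqref{S3} of stage $m-1$ give
\[
|y_t|\le2C_1e^{\nu z}+E_te^{-\mu z},\qquad E_t\le2C_2\delta_{m-1}^\vartheta .
\]
Since $|y_{t+1}|\le R'K_c*|y_t|$, we get $E_{t+1}\le CC_1\delta_{m-1}^\vartheta+\varkappa E_t$. Iterating $\tau$ times shows that $E_t\le C(C_1+C_2\varkappa^\tau)\delta_m^\vartheta$ on $\cT_m$. This proves \eqref{S3} if $C_2$ is large compared with $C_1$ and $\tau$ is large. The induction is complete. \qed

\subsection{The hypotheses for logistic and Ricker growth}
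If $W$ is as in (H2), the interval $J=[\inf W,\sup W]$ satisfies
\begin{equation}\label{J}
J\subset(0,b],\qquad J\subset F(J).
\end{equation}
Both growth functions are unimodal, exceed the identity on $(0,1)$, and decrease on $[1,b]$. Hence every compact interval satisfying \eqref{J} lies in $J_0=[F(b),b]$. The next lemma completes the proof of Theorem \ref{thm-plateau}. It rests on the circle criterion of control theory \cite{Z}.

\begin{lem}
For the Laplace kernel, (H1) and (H2) hold in the ranges stated in Theorem \ref{thm-plateau}.
\end{lem}
\begin{proof}
After scaling, $M(\mu)=1/(1-\mu^2)$. We claim that $0\le(1-F(u))/(u-1)\le\bar k$ on $J_0$ and that $c\le\bar c$, with the following values.
\begin{itemize}
\item Logistic growth: $\bar k=2.07$ and $\bar c=2.76$. The quotient is $\rho u-1$, while $\rho b=R^2/4\le3.07$ and $\rho F(b)=R^3(4-R)/16>1$. The bound on $c$ comes from $\mu=0.7$.
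\item Ricker growth: $\bar k=1.492$ and $\bar c=4.28$. Here $F'\ge-e^{\rho-2}$, $F(b)>1/4$, and $F\ge1$ on $[1/4,1]$. The bound on $c$ comes from $\mu=0.8$.
\end{itemize}
On $[\pi/2,\pi]$ we have $\cos x\ge-1+4(\pi-x)^2/\pi^2$. Minimizing a quadratic gives, in both cases,
\[
1+\frac{x^2}{c^2}+\bar k\cos x\ \ge\ 1-\bar k+\frac{\pi^2}{\bar c^2+\pi^2/(4\bar k)}\ >\ 0 .
\]
Positivity for all other $x\ge0$ follows at once. Taking $x=c\xi$, we find that $1+\bar k\,\Re\cM(i\xi)\ge\eta$ on $\R$ for some $\eta>0$.

Since $0<a\le\bar k$, the harmonic function $\Re(1+a\cM)$ is positive on $\Re\zeta=0$. It is at least $1-a/R>0$ on $\Re\zeta=\lambda$, and tends to $1$ at infinity in the strip. The minimum principle gives (H1).

For (H2), put $g=1-F(W)$, so that $W-1=-K_c*g$. The claim gives $g\,(g+\bar kK_c*g)\le0$. With $g_n=g\one_{[-n,n]}$, Plancherel's theorem yields
\[
\eta\|g_n\|_2^2\le\int g_n(g_n+\bar kK_c*g_n)\le\bar k\int|g_n|\;K_c*|g-g_n| .
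\]
The right side is bounded in $n$, so $g\in L^2$. It then tends to zero, so $g=0$ and $W=1$.
\end{proof}

\begin{lem}\label{lem-onset}
In the setting of Theorem \ref{thm-speeds}, the compact intervals satisfying \eqref{J} shrink to $\{1\}$ as $\rho\downarrow2$. Moreover, (H1) and (H2) hold for all $\rho\ge2$ close to $2$.
\end{lem}
\begin{proof}
At $\rho=2$, $F$ is a decreasing map of $J_0$ into itself, and $F\circ F$ has no fixed point there other than $1$. So $F^n(J_0)$ shrinks to $\{1\}$. As $J\subset F^n(J_0)$ for every $n$, the first claim follows by continuity in $\rho$. At $\rho=2$ we also have $a=1$, and $|\cM(\zeta)|<\cM(\Re\zeta)\le1$ for non-real $\zeta$ in the strip. Thus (H1) holds, and it is an open condition. Inverting $1+aK_c*$ gives $\|W-1\|_\infty\le C\|W-1\|_\infty^2$, and (H2) follows from the first claim.
\end{proof}

\section{The speed of the second front}\label{sec:second}

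Throughout this section $\rho>2$ is close to $2$, and $f(y)=F(1+y)-1$. The infimum defining $c_2$ is attained at some $\lambda_2$, and $\lambda_2,c_2\to0$ as $\rho\downarrow2$. By contrast, the rates in Proposition \ref{prop-main} stay bounded away from zero, by Lemma \ref{lem-onset}. This is why the first front cannot accelerate the second.

\subsection{Removing the first front}
Let $\nu,\gamma$ be given by Proposition \ref{prop-main} for the constant $C_B^2C_0$. Put $s=\min(\gamma/\lambda,c)/40$ and $\gamma_1=\nu s/2$. For every localized $N_0$,
\begin{equation}\label{gap}
|N_t(x)-1|=o(e^{-\gamma_1t})\qquad\text{uniformly for }(c-20s)t\le|x|\le(c-s)t .
\end{equation}
For a large time $t_1$, set $t=t_1+j$ and $Y_j=(N_t-1)\one_{|x|\le(c-2s)t}$. Then
\begin{equation}\label{forced}
Y_{j+1}=K*f(Y_j)+e_j,\qquad|e_j(x)|\le\eta\,e^{-\gamma_2(j+|x|)}\qquad(j\ge0),
\end{equation}
where $\gamma_2\in(0,\gamma_1/c)$ is independent of $\rho$, and $\eta\to0$ as $t_1\to\infty$. Indeed, the bound \eqref{gap} within distance $st$ of the cut gives $|e_j|\le C(e^{-\gamma_1t}+e^{-\Lambda st})$, and $|e_j(x)|\le Ce^{-\Lambda|x|/2}$ for $|x|\ge2ct$. We take $\rho$ so close to $2$ that $2\lambda_2<\gamma_2$.

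\subsection{A supersolution at the linear speed}
Write $f(y)=-ay+f_2y^2+f_3y^3+\cdots$. The substitution $y=\phi(r)=r+\beta r^2$, with $\beta=f_2/(a^2+a)$, removes the quadratic term:
\[
\phi^{-1}(f(\phi(r)))=-ar+2dr^3+O(r^4),\qquad 2d=f_3+2\beta f_2 .
\]
At $\rho=2$ we have $2d=4$ for logistic growth and $2d=2/3$ for Ricker growth. So, for small $A>0$ and $|r|\le A$, this map has modulus at most $a|r|-d|r|^3$, which increases with $|r|$. We also take $A$ so small that $\frac12\le\phi'\le2$ and $f'<0$ on $[-3A,3A]$.

\begin{lem}\label{lem-super}
Fix $A$ small, let $\rho$ be close enough to $2$, and put $w(x)=A/(1+e^{\lambda_2x})$. If $|\phi^{-1}(Y)|\le w$, then $|\phi^{-1}(K*f(Y))|\le w(\cdot-c_2)$.
\end{lem}
\begin{proof}
Let $\tilde w=aw-dw^3$ and $\mathcal V=K*\tilde w^2-(K*\tilde w)^2\ge0$. The function $K*f(Y)$ lies between the two functions $K*\phi(\pm\tilde w)=\phi(\pm K*\tilde w)+\beta\mathcal V$. It is thus enough to show that $K*\tilde w+2|\beta|\mathcal V\le w(\cdot-c_2)$.

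Fix $x$ and write $w(x-c_2)=A\zeta$. Let $\xi$ be a random variable with density $K$, and put $\Xi=e^{\lambda_2(\xi-c_2)}$. Then
\[
w(x-\xi)=\frac{A\zeta\Xi}{1+\zeta(\Xi-1)}\le A\zeta\Xi-A\zeta^2\Xi(\Xi-1)+A\zeta^3\max(1,\Xi)(\Xi-1)^2 .
\]
The definition of $c_2$ and $\lambda_2$ gives $a\E\Xi=1$ and $\E[\Xi\log\Xi]=0$. Hence $\E[\Xi(\Xi-1)]=\E[\Xi(\Xi-1-\log\Xi)]\ge\lambda_2^2/C$. Since $w(x-\xi)$ lies between $A\zeta$ and $A\zeta\Xi$, we also have $\mathcal V\le C\lambda_2^2A^2\zeta^2$ and $K*w^3\ge A^3\zeta^3/C$. Altogether, with $C$ independent of $A$ and $\rho$,
\[
K*\tilde w+2|\beta|\mathcal V\le A\zeta-(C^{-1}-CA)\lambda_2^2A\zeta^2-(C^{-1}A^2-C\lambda_2^2)A\zeta^3\le A\zeta .\qedhere
\]
\end{proof}

\begin{lem}\label{lem-upper}
Assume \eqref{forced} and $|\phi^{-1}(Y_0)|\le\min(A/2,w(\cdot-x_0))$. If $\eta$ is small enough, depending on $\rho$ and on a lower bound for $x_0$, then $|\phi^{-1}(Y_j)|\le\min(A/2,w(\cdot-x_0-2-c_2j))$ for all $j$.
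\end{lem}
\begin{proof}
The bound $A/2$ persists because $aA/2-d(A/2)^3<A/2$ for $\rho$ near $2$. Put $x_{j+1}=x_j+c_2+(j+1)^{-2}$, and suppose $|\phi^{-1}(Y_j)|\le w(\cdot-x_j)$. The same bound for $j+1$ is automatic where $x\le x_{j+1}$. For $x>x_{j+1}$ it follows from Lemma \ref{lem-super}, because
\[
w(x-x_{j+1})-w(x-x_j-c_2)\ge C^{-1}A\lambda_2(j+1)^{-2}e^{-\lambda_2(x-x_0)}\ge2|e_j(x)| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-speeds}(i)]
For $0<c'<c$, let $J(c')$ be the interval from $\liminf_t\inf_{|x|\le c't}N_t$ to $\limsup_t\sup_{|x|\le c't}N_t$. Equation \eqref{IDE} gives $J(c')\subset F(J(c''))$ whenever $c'<c''<c$. By \eqref{spread}, the closure of $\bigcup J(c')$ satisfies \eqref{J}. So by Lemma \ref{lem-onset}, $|\phi^{-1}(Y_0)|\le A/2$ for large $t_1$. Lemma \ref{lem-upper} with $x_0=ct_1$, and its reflection, give
\[
N_t(x)-1=O\big(e^{-\lambda_2(|x|-c_2t)}\big)\qquad\text{for }|x|\le(c-2s)t .
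\]
The remaining range is covered by \eqref{main}.
\end{proof}

\subsection{The linear speed is attained}
\begin{lem}\label{lem-lower}
Assume \eqref{forced} and $|Y_0(x)-\eps e^{-x^2}|\le\eta e^{-\gamma_2|x|}$, where $\eps>0$ is small and then $\eta$ is small. For each $c'<c_2$, uniformly on $|x|\le c'j$, the function $1+Y_j$ tends to $n_+$ along even $j$ and to $n_-$ along odd $j$.
\end{lem}
\begin{proof}
Constants may now depend on $\rho$. Put $U_j=(-1)^jY_j$. Then $U_{j+1}=K*g_j(U_j)\pm e_j$, where $g_j(U)=(-1)^{j+1}f((-1)^jU)$ is increasing on the relevant range, with $g_j(0)=0$ and $g_j'(0)=a$.

\emph{The sign along a ray.} Let $\mu=3\lambda_2/2$, $G=aM(\mu)$ and $v=M'(\mu)/M(\mu)$. Strict convexity of $\log M$ gives $v>c_2$ and $e^{\mu c_2}<G<e^{\mu v}$. By Lemma \ref{lem-upper}, $|Y_j|\le C\min(1,\eps e^{-\lambda_2(x-c_2j)})$. Hence $e^{\mu x}(U_{j+1}-aK*U_j)$ has norm at most $C(\eps^{3/2}+\eta)e^{\mu c_2j}$ in $L^1\cap L^\infty$. The density $p_\mu=Ke^{\mu x}/M(\mu)$ has mean $v$, and Duhamel's formula gives
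\[
\big|G^{-j}e^{\mu x}U_j-\eps\,p_\mu^{*j}*e^{\mu x-x^2}\big|\le C(\eps^{3/2}+\eta)(j+1)^{-1/2}.
\]
Let $\theta_j=\eps(Ge^{-\mu v})^j(j+1)^{-1/2}$. This sequence decreases, and for $\rho$ near $2$ it does so more slowly than $e^{-\gamma_2j/2}$. Fix $L$ with $a\int_{|x|\le L-v}K>1$. The local central limit theorem for $p_\mu$, and the same argument after reflection, give $\alpha>0$ independent of $\eps$ such that, for all $j$,
\[
U_j\ge\alpha\theta_j\ \text{ if }\big||x|-vj\big|\le L,\qquad U_j\ge-C\big(\eps^{1/2}+\eta/\eps\big)\theta_j\ \text{ if }|x|\ge vj .
\]

\emph{The sign inside the cone.} We claim that $U_j\ge\alpha\theta_j$ for $|x|\le vj$. In the induction step only the points $|x|\le v(j+1)-L$ need attention. There
\[
U_{j+1}\ge g_j(\alpha\theta_j)\int_{|x|\le L-v}K-C\big(\eps^{1/2}+\eta/\eps\big)\theta_j\ge\alpha\theta_j\ge\alpha\theta_{j+1}.
\]

\emph{Spreading.} Let $0<c'<c_2$. By exponential tilting and the local central limit theorem, $a^nK^{*n}\to\infty$ uniformly on $|x|\le c'n+2$. So there are $n$, $a'<a$ and a compactly supported truncation $\tilde K$ of $K$ with $(a'\tilde K)^{*n}*\one_{[-1,1]}\ge3$ on $|x|\le c'n+1$. On $|x|\le c_2j$, the bounds above give $U_{j+1}\ge a'\tilde K*\min(U_j,h_1)-o(\theta_j)$ for some $h_1>0$. Let $j$ be large and $\alpha\theta_j\le h\le a^{-n}h_1$. If $U_j\ge h$ on $|x|\le c'j$, it follows that $U_{j+n}\ge2h$ on $|x|\le c'(j+n)$. Hence $\liminf_j\inf_{|x|\le c'j}U_j>0$.

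Finally, form the intervals $J(c')$ as before, for $1+Y_j$ and along even $j$. They are compact subsets of $(1,1+\phi(A)]$, and $J(c')\subset F^{2k}(J(c''))$ for all $k$ when $c'<c''<c_2$. On $(1,1+\phi(A)]$ the map $F^2$ is increasing and its iterates converge locally uniformly to $n_+$. Thus $J(c')=\{n_+\}$, and one more step gives the odd times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-speeds}(ii)]
Take any localized solution $N$ and a large $t_1$. Let $0\le\chi\le1$ be continuous, equal to $1$ for $|x|\le(c-20s)t_1$ and to $0$ for $|x|\ge(c-16s)t_1$. Restart the equation at time $t_1$ from the localized function
\[
\tilde N_{t_1}=(1-\chi)N_{t_1}+\chi\,(1+\eps e^{-x^2}).
\]
We check that $\tilde N_t-1=o(e^{-\gamma_1t})$ as $t_1\to\infty$, uniformly for $t\ge t_1$ and $(c-3s)t\le|x|\le(c-s)t$. For $t\le4t_1$ this follows from \eqref{gap}, since $|F'|\le R$ gives
\[
|\tilde N_t-N_t|\le be^{-\lambda(|x|-ct+16st_1)}\le be^{-\lambda st}.
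\]
Next, $\tilde N_{t_1}/N_{t_1}\in[\frac23,\frac32]$. By \eqref{sandwich}, the ratio $\tilde N_t/N_t$ stays in $[C_B^{-2},C_B^2]$. So for $T\ge4t_1$, $\tilde N$ satisfies \eqref{centred} with the constant $C_B^2C_0$ and the same $X$ as $N$, and Proposition \ref{prop-main} applies.

Thus \eqref{forced} holds for $\tilde N$. By \eqref{gap}, so does the initial condition of Lemma \ref{lem-lower}, with $\eta\to0$ as $t_1\to\infty$. Hence $\tilde N_{t_1}$ is the required initial datum. For fixed $t_1$, all the conditions just checked survive multiplication of $\tilde N_{t_1}$ by a function uniformly close to $1$.
\end{proof}

\begin{rem}
For these $\rho$, the operator $Q\circ Q$ preserves order on functions with values in $[1,n_+]$. By Lemma \ref{lem-super}, its spreading speed does not exceed the linear prediction $2c_2$, which is always a lower bound \cite{W}. This confirms, near the bifurcation, the linear determinacy conjectured in \cite{BLL1}.
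\end{rem}

\section{Travelling cycles cannot invade empty habitat}\label{sec:kot}

We adapt the uniqueness argument of Diekmann and Kaper \cite{DK} to solutions that are periodic in a moving frame. In this section $c$ is the speed in Theorem \ref{thm-kot}, and $K_c$ and $\cM$ are defined with this speed.

\begin{proof}[Proof of Theorem \ref{thm-kot}]
We may assume $N\not\equiv0$. The functions $u_t(z)=N_t(z+ct)$ solve \eqref{moving}, are $n$-periodic in $t$, and tend to $0$ at $+\infty$. By \eqref{spread}, $c\ge c_1$. Hence the equation $R\cM(\mu)=1$ has a smallest positive root $\mu\le\lambda_1$.

\emph{Exponential decay.} Choose $n_0$ with $R^{n_0}K^{*n_0}*\one_{[-1,1]}\ge3$ on $[-1,1]$. By \eqref{BH}, there is $h_0>0$ such that, for $h\le h_0$, the bound $N_t\ge h$ on $[x-1,x+1]$ implies $N_{t+n_0}\ge2h$ there. At time $1$ this bound holds with $h=C^{-1}\int_{x-1}^{x+1}N_0$. So $N_t(x)\ge h_0$ for some $t\le C+C\log(1/h)$. This forces $x-ct=O(1)$, so $h$ decays exponentially as $x\to+\infty$. Therefore $e^{\zeta z}u_0\in L^1$ for small $\zeta>0$.

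Let $\mu_*$ be the supremum of the $\zeta<\Lambda$ with this property. Since $u_{t+1}\le RK_c*u_t$, periodicity gives $e^{\zeta z}u_t\in L^1\cap L^\infty$ for all $t$ and $0<\zeta<\mu_*$. The functions $g_t=Ru_t-F(u_t)$ satisfy $0\le g_t\le Cu_t^2$, so $e^{\zeta z}g_t\in L^1$ for $0<\zeta<2\mu_*$. Summing \eqref{moving} over a period,
\[
(R\cM(\zeta)-1)\int e^{\zeta z}\sum_tu_t=\cM(\zeta)\int e^{\zeta z}\sum_tg_t\qquad(0<\Re\zeta<\mu_*).
\]
If $\mu_*<\mu$, this identity continues the integral on the left analytically past $\mu_*$. But the Laplace transform of a non-negative function is singular at its abscissa of convergence \cite[Chapter II]{Wid}. Hence $\mu_*\ge\mu$.

\emph{The oscillating part decays faster.} Let $\omega\neq1$ be an $n$-th root of unity. Put $u^\omega=\sum_{t=0}^{n-1}\omega^{-t}u_t$, and define $g^\omega$ likewise. Then
\[
\omega u^\omega-RK_c*u^\omega=-K_c*g^\omega .
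\]
On the line $\Re\zeta=\mu$ we have $|R\cM|<1$, except at $\zeta=\mu$, where $R\cM=1$. So $\omega-R\cM$ has no zero in a thin strip $\mu'\le\Re\zeta\le\mu$. Since $u^\omega\in L^1(e^{\mu'z}dz)$, we may apply the inverse given by Wiener's lemma, and we find that $u^\omega\in L^1(e^{\mu z}dz)$.

\emph{Contraction.} The difference $u_{t+1}-u_t$ is a linear combination of these $u^\omega$. Thus $D_t=\int e^{\mu z}|u_{t+1}-u_t|$ is finite, and
\[
D_{t+1}\le\cM(\mu)\int e^{\mu z}|F(u_{t+1})-F(u_t)|\le R\cM(\mu)D_t=D_t .
\]
By (A1), the second inequality is strict unless $D_t=0$. As $D_t$ is periodic, it vanishes.
\end{proof}

\section{Future work}\label{sec:future}

Theorem \ref{thm-speeds}(i) holds for all localized data, but part (ii) covers only an open set of them. We expect the second front to travel at speed $c_2$ for generic data, possibly leaving behind phase boundaries like the standing 2-cycle of \cite{CCL}. We have not proved this.

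The constants $\gamma$ and $\rho_*$ come partly from compactness and are not explicit. In particular, at $\rho=2.2$ we know that the plateau grows linearly, but not that it extends back to $c_2t$. Deciding this requires the optimal rate $\gamma$. That rate should be governed by the spectrum of the critical wave, which may be accessible to the Evans function and validated numerics of \cite{CCL}.

Finally, dynamical stabilization was first described in reaction-diffusion systems \cite{MP}, where the state behind the front undergoes a Hopf bifurcation. The scheme of Section \ref{sec:plateau} may apply there, provided Lemma \ref{lem-gain} can be derived from spectral assumptions.

\end{document}
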